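\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\filt}{\mathcal{F}}
\newcommand{\vty}{\mathfrak{V}}
\newcommand{\zf}{\mathbf{ZF}}
\newcommand{\zfc}{\mathbf{ZFC}}
\newcommand{\dc}{\mathbf{DC}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\aff}{\operatorname{Aff}}
\newcommand{\heap}{\operatorname{Hp}}

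\title{Definable and Non-definable Obstructions to Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  In \(\zf\), the failure of a surjection \(Y \to X\) to split is
  measured by a class in the non abelian first cohomology of the set
  \(X\). Niemiro recently showed that abelian coefficients suffice if
  one uses two classes, the second depending on a trivialisation of
  the first. He conjectured that no single definable abelian class can
  replace them. We prove this conjecture. It holds already for
  \(X = \omega\), and for general \(X\) it remains true when dependent
  choice is added to \(\zf\).

  The proof classifies all definable reductions, over a fixed base,
  between the choice principles associated to algebraic theories. As
  an application we determine exactly which varieties of soluble
  groups supply coefficients for a single obstruction class: those
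  that satisfy no law of the form \([x_0, \ldots, x_c]^m = 1\). In
  particular one metabelian class is enough, whereas one nilpotent
  class is not.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

\subsection{Cohomological obstructions to choice}
\label{sec:intro-obstructions}

For a set \(X\) and a group \(L\), write \(H^1(X; L)\) for the
isomorphism classes of \(L\)-torsors over \(X\). Without the axiom of
choice such torsors can be non trivial. Blass \cite{blasscohomology}
showed that \(H^1(X; L)\) vanishes for all groups \(L\) exactly when
every surjection onto \(X\) splits. His argument attaches to each
surjection \(p : Y \to X\) one class \(c_p\), with coefficients in a
subgroup of a free group, that vanishes if and only if \(p\) has a
section.

Niemiro \cite[Theorem A]{niemiro} proved that abelian groups \(L\)
suffice, and used this to show that the Nielsen--Schreier theorem
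implies the axiom of choice. His proof has two steps. The first uses
the \emph{linear choice class} \(\alpha_p\). This is an abelian class
that vanishes exactly when one can choose, on every fibre of \(p\), a
\emph{divisor of degree one}: a finite integer combination of points
whose coefficients sum to \(1\). Given such a choice \(D\), the second
step takes the linear choice class of a new surjection, whose fibres
are the sets of enumerations of the positive supports of \(D\). The
second class depends on \(D\), and Niemiro conjectured that this
dependence cannot be removed.

\begin{conj}[{\cite[Conjecture 1.3]{niemiro}}]
  \label{conj:niemiro}
  No parameter free formula defines, provably in \(\zf\), an operation
  \(p \mapsto Z(p)\) with the following property: for every surjection
  \(p : Y \to X\), the set \(Z(p)\) is a surjection onto \(X\), and
  \(\alpha_{Z(p)} = 0\) implies \(c_p = 0\).
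\end{conj}

We prove the conjecture in Corollary \ref{cor:conjecture}, under the
necessary assumption that \(\zf\) is consistent. One model defeats all
formulas at once. It contains a surjection \(p : Y \to \omega\) with
no section, such that \(\alpha_Z = 0\) for every surjection \(Z\) onto
an ordinal that is definable from \(p\) and ground model parameters. A
second model, with a larger base, proves the conjecture with
\(\zf + \dc\) in place of \(\zf\).

The difficulty is that \(Z(p)\) need not be constructed fibre by
fibre, or respect isomorphisms. It can have any rank, and it can
inspect the elements of the elements of \(Y\). Suppose for instance
that the elements of \(Y\) are disjoint non empty sets of reals, as
they are when atoms are imitated in the usual way \cite[Section
5.4]{jech}. Let the fibre of \(Z(p)\) over \(x\) be the union of the
fibre of \(p\). A divisor on this union determines a least real in its
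support, and so a point of \(p^{-1}(x)\). To prevent such
constructions we use overlapping sets of reals, whose pattern of
overlaps is a saturated bipartite graph.

There are known models in which countable choice holds for parameter
free definable families but fails in general
\cite{kanoveilyubetsky}. Our situation is different, since the family
with no section is itself allowed as a parameter.

\subsection{Choice principles from algebraic theories}
\label{sec:intro-theories}

The divisors of degree one on a set form the free affine space over
\(\ZZ\) on that set. Any algebraic theory \(\TT\) gives a weak form of
choice in the same way: we ask for an element of the free
\(\TT\)-algebra on each fibre. We call such a choice a
\(\TT\)-structure. Sections and multiple choice functions are examples.

Given two theories \(\TT\) and \(\UU\), we can ask for a surjection
\(Z\), definable from \(p\) and with the same base, such that \(p\)
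has a \(\UU\)-structure whenever \(Z\) has a \(\TT\)-structure. Theorem
\ref{thm:classification} answers this question completely, apart from
the degenerate case where \(\TT\) has a constant term and
\(\TT\)-structures always exist. The answer depends only on which
finite permutation groups fix a term of each theory. Moreover, if any
definable \(Z\) works, then \(Z = p\) works. The use of finite groups
to compare choice principles goes back to Mostowski \cite{mostowski},
and the positive half of our theorem is an adaptation of his
method. The main work lies in the negative half.

In Section \ref{sec:torsors} we apply the classification to torsors.
We show that in our models all definable torsors for nilpotent groups
over the base of \(p\) are trivial. On the other hand, \(\zf\) proves
that a single canonical metabelian class detects whether \(p\) has a
section. Theorem \ref{thm:soluble} locates the boundary between these
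two behaviours among all varieties of soluble groups.

\subsection*{A note on the metatheory}

Section \ref{sec:free-algebras}, Theorem \ref{thm:positive} and Lemma
\ref{lem:torsors} take place in \(\zf\). Elsewhere we work in a ground
model \(V\) of \(\zfc\), and theories and varieties are understood to
be coded in \(V\). We speak as though \(V\) were countable and
transitive, so that generic filters exist. The usual translation into
the forcing relation gives consistency results relative to \(\zf\).
Statements about all definable sets are schemes, with one instance for
each formula.

\section{Background and a few lemmas}
\label{sec:background}

\subsection{Free algebras without choice}
\label{sec:free-algebras}

By a \emph{theory} we mean a countable finitary signature together
with a set of identities. We fix an enumeration of its terms in the
variables \(x_0, x_1, \ldots\). The free algebra \(F_\TT(Y)\) consists
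of the terms with variables from \(Y\), modulo derivable equality. A
map \(f : Y \to Y'\) induces a homomorphism
\(f_\ast : F_\TT(Y) \to F_\TT(Y')\). If \(Y\) is finite and non empty
and \(f\) is injective, then \(f\) has a retraction, and so \(f_\ast\)
is injective.

A \emph{constant term} is a term \(t(x)\) for which \(t(x) = t(y)\) is
derivable. A finite set \(S \subseteq Y\) \emph{supports} an element of
\(F_\TT(Y)\) if that element is represented by a term with variables in
\(S\).

\begin{lemma}
  \label{lem:support}
  If \(\TT\) has no constant term, then every \(t \in F_\TT(Y)\) has a
  least support \(\supp(t)\), and it is non empty.
\end{lemma}

\begin{proof}
  Let \(t\) be represented by \(u\) and by \(u'\), with variables in
  \(S\) and \(S'\) respectively. If \(S\) and \(S'\) were disjoint, we
  could derive \(u(x, \ldots, x) = u'(z, \ldots, z) = u(y, \ldots, y)\),
  giving a constant term. So there is some \(s \in S \cap S'\).
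  Substituting \(s\) for each variable of \(S' \setminus S\) in the
  identity \(u = u'\) shows that \(S \cap S'\) supports \(t\). Hence a
  support of least size is contained in all the others.
\end{proof}

\subsection{Symmetric extensions}
\label{sec:symmetric-extensions}

We recall the facts that we need from \cite[Chapter 5]{jech} and
\cite{karagila}. A \emph{symmetric system} consists of a forcing
\(\PP\), a group \(\GG\) acting on \(\PP\), and a filter \(\filt\) of
subgroups of \(\GG\) that is closed under conjugation. A name is
\emph{hereditarily symmetric} if its stabiliser lies in \(\filt\) and
all the names appearing in it are hereditarily symmetric. The
interpretations of these names by a generic filter form a transitive
model \(N \supseteq V\) of \(\zf\), called a \emph{symmetric
  extension}.

There is a forcing relation \(\Vdash\) for \(N\), definable in \(V\).
A statement holds in \(N\) exactly when some condition in the generic
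filter forces it. For \(\pi \in \GG\) we have the symmetry lemma
\begin{equation}
  \label{eq:symmetry}
  q \Vdash \varphi(\dot{z}_1, \ldots, \dot{z}_k)
  \quad\Longleftrightarrow\quad
  \pi q \Vdash \varphi(\pi \dot{z}_1, \ldots, \pi \dot{z}_k).
\end{equation}
Given a set \(W\) of names, we write \(W^\bullet\) for the name
\(\{ \langle 1, \dot{w} \rangle \mid \dot{w} \in W \}\), and we use the
same notation for the canonical names of tuples.

\begin{thm}[{\cite{karagila}}]
  \label{thm:dc}
  Let \(\kappa\) be a regular uncountable cardinal. Suppose that
  descending sequences in \(\PP\) of length less than \(\kappa\) have
  lower bounds, and that \(\filt\) is closed under intersections of
  fewer than \(\kappa\) subgroups. Then \(N\) satisfies
  \(\dc_{<\kappa}\). In particular it satisfies \(\dc\), and choice for
  families indexed by an ordinal below \(\kappa\).
\end{thm}

\begin{defn}
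  Let \(p \in N\). A set \(Z \in N\) is \emph{definable from \(p\)} if
  it is the unique set satisfying, in \(N\), some formula whose
  parameters are \(p\) and elements of \(V\).
\end{defn}

\section{Structures on families and symmetric terms}
\label{sec:structures}

\begin{defn}
  A \emph{family over \(X\)} is a surjection \(p : Y \to X\). We write
  \(Y_x\) for its fibre over \(x\). A \emph{\(\TT\)-structure} on
  \(p\) is an element of \(\prod_{x \in X} F_\TT(Y_x)\).
\end{defn}

\begin{defn}
  A \emph{finite permutation group} is a subgroup
  \(G \leq \Sym(\Sigma)\), where \(\Sigma\) is a finite non empty
  set. A \emph{\(G\)-symmetric term} of \(\TT\) is an element of
  \(F_\TT(\Sigma)\) fixed by \(G\).
\end{defn}

Whether \(\TT\) has a \(G\)-symmetric term, or a constant term, is a
question about derivability of identities. It therefore has the same
answer in \(V\) and in any symmetric extension. Note that a constant
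term is \(G\)-symmetric for every \(G\).

\begin{example}
  \label{ex:sets}
  For the theory with no operations and no identities, a structure is
  a section. There is a \(G\)-symmetric term exactly when \(G\) fixes a
  point of \(\Sigma\).
\end{example}

\begin{example}
  For the theory of semilattices, a structure is a choice of a finite
  non empty subset of each fibre. There is a \(G\)-symmetric term for
  every \(G\).
\end{example}

\begin{example}
  \label{ex:affine}
  Let \(R\) be a countable non zero commutative ring and \(\aff(R)\)
  the theory of affine spaces over \(R\). Its free algebra on \(Y\)
  consists of the finite \(R\)-linear combinations of elements of \(Y\)
  whose coefficients sum to \(1\). It has no constant term. It has a
  \(G\)-symmetric term exactly when the greatest common divisor of the
  sizes of the orbits of \(G\) is invertible in \(R\).

  By \cite[Propositions 2.8 and 2.15]{niemiro}, we have \(c_p = 0\) if
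  and only if \(p\) has a section, and \(\alpha_p = 0\) if and only if
  \(p\) has an \(\aff(\ZZ)\)-structure.
\end{example}

\begin{example}
  \label{ex:twocycles}
  For distinct primes \(\ell\) and \(\ell'\), let \(G_{\ell, \ell'}\) be
  the permutation group on \(\ell + \ell'\) points generated by two
  disjoint cycles of lengths \(\ell\) and \(\ell'\). It has no fixed
  point, but \(\aff(\ZZ)\) has a \(G_{\ell, \ell'}\)-symmetric term. For
  \(G_{3, 2}\) we can take \(a_0 + a_1 + a_2 - b_0 - b_1\), the divisor
  of \cite[Example 2.19]{niemiro}.
\end{example}

\begin{defn}
  We write \(\UU \preceq \TT\) if, for every finite permutation group
  \(G\) such that \(\TT\) has a \(G\)-symmetric term, \(\UU\) has one
  too.
\end{defn}

\begin{thm}[\(\zf\)]
  \label{thm:positive}
  Suppose that \(\TT\) has no constant term and \(\UU \preceq \TT\).
  Then every family with a \(\TT\)-structure has a \(\UU\)-structure.
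\end{thm}

\begin{proof}
  It is enough to define a map \(F_\TT(Y) \to F_\UU(Y)\) uniformly in
  \(Y\). Let \(t \in F_\TT(Y)\), and let \(k\) be the size of
  \(\supp(t)\). Let \(u\) be the first term in the variables
  \(x_0, \ldots, x_{k - 1}\) such that \(e_\ast u = t\) for some
  bijection \(e : k \to \supp(t)\). Let \(G \leq \Sym(k)\) be the
  stabiliser of \(u \in F_\TT(k)\). Since \(e_\ast\) is injective, the
  bijections that send \(u\) to \(t\) are exactly the maps
  \(e \circ g\) with \(g \in G\).

  By assumption \(\UU\) has a \(G\)-symmetric term. Let \(w\) be the
  first one. Then \(e_\ast w \in F_\UU(Y)\) does not depend on the
  choice of \(e\), and we send \(t\) to this element.
\end{proof}

We will prove the converse for the following much weaker kind of
reduction. It allows the defining formula to vary with both the family
and the model.

\begin{defn}
  \label{def:reducible}
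  We say \(\UU\) is \emph{definably reducible} to \(\TT\) if the
  following holds in every symmetric extension of \(V\). For each
  family \(p\) there is a family \(Z\) over the same base, definable
  from \(p\), such that if \(Z\) has a \(\TT\)-structure then \(p\) has
  a \(\UU\)-structure.
\end{defn}

\section{Non definable obstructions}
\label{sec:models}

Fix a finite permutation group \(G \leq \Sym(\Sigma)\) and an infinite
cardinal \(\kappa\) with \(\kappa^{<\kappa} = \kappa\). Such a cardinal
is regular. We call a set \emph{small} if its cardinality is at most
\(\kappa\). The case \(\kappa = \omega\) is enough for Conjecture
\ref{conj:niemiro}.

We will construct a family \(p\) together with a copy of \(\Sigma\) in
each fibre, labelled only up to the action of \(G\). The choice of
these copies belongs to the model, but a definition from \(p\) is not
allowed to mention it. This leaves enough symmetry to move any element
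of a definable family into a position where \(G\) acts on it as we
wish.

\subsection{A bipartite graph}
\label{sec:graph}

Our bipartite graphs have two named sides. Subgraphs are induced, and
embeddings preserve sides, edges and non edges.

\begin{lemma}
  \label{lem:graph}
  There is a bipartite graph with sides \(A\) and \(B\) and automorphism
  group \(\Gamma\), a small subgraph \(C\) on which \(G\) acts, and a copy
  of the \(G\)-set \(\Sigma\) in \(C \cap B\), with the following
  properties.
  \begin{enumerate}
  \item \label{it:extensional} The sets of neighbours of the vertices
    in \(B\) are non empty and pairwise distinct.
  \item \label{it:action} \(G\) fixes \(C \cap A\) pointwise, and there
    is an equivariant map \(C \cap B \to \Sigma\).
  \item \label{it:move} For each \(g \in G\) and each small set \(D\) of
    vertices, some \(\gamma \in \Gamma\) agrees with \(g\) on \(C\) and
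    satisfies \(\gamma(D \setminus C) \cap D = \emptyset\).
  \item \label{it:absorb} For each small set \(S\) of vertices there are
    \(\gamma_{i, s} \in \Gamma\), for \(i < \kappa\) and
    \(s \in \Sigma\), which map \(S\) into \(C\) and satisfy
    \begin{displaymath}
      g \, \gamma_{i, s}(v) = \gamma_{i, g s}(v)
      \qquad (g \in G, \; v \in S).
    \end{displaymath}
    The restriction of \(\gamma_{i, s}\) to \(S \cap A\) depends only on
    \(i\), and these restrictions have disjoint images for distinct
    \(i\).
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first order theory of the random bipartite graph is complete and
  has quantifier elimination, and every bipartite graph embeds in one
  of its models. Let \(A \sqcup B\) be a \(\kappa^+\)-saturated, strongly
  \(\kappa^+\)-homogeneous model \cite[Chapter 10]{hodges}. Then every
  isomorphism between small subgraphs extends to an automorphism.
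  Also, whenever a small subgraph is enlarged to an abstract small
  bipartite graph, its inclusion extends to an embedding of the larger
  graph. The latter fact gives \ref{it:extensional}.

  Since \(\kappa^{<\kappa} = \kappa\), the same theory has a saturated
  model \(R_A \sqcup R_B\) of cardinality \(\kappa\). For
  \(\kappa = \omega\) this is the countable random bipartite graph.
  Every small bipartite graph embeds in it. Let \(C\) have sides
  \begin{displaymath}
    \kappa \times R_A \qquad\text{and}\qquad
    \kappa \times R_B \times \Sigma,
  \end{displaymath}
  with \((i, a)\) adjacent to \((j, b, s)\) when \(i = j\) and \(a\) is
  adjacent to \(b\). Let \(G\) act on the coordinate in \(\Sigma\). We
  embed \(C\) in \(A \sqcup B\), and identify \(\Sigma\) with
  \(\{0\} \times \{b_0\} \times \Sigma\) for some \(b_0 \in R_B\).
  Property \ref{it:action} is clear.

  For \ref{it:move}, extend the action of \(g\) on \(C\) to some
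  \(\gamma_0 \in \Gamma\). The set \(D' := \gamma_0(D \setminus C)\) is
  disjoint from \(C\). Enlarge the graph \(C \cup D\) by new vertices
  forming a copy of \(D'\) over \(C\), and embed the result over
  \(C \cup D\). By homogeneity some \(\gamma_1 \in \Gamma\) fixes \(C\)
  pointwise and sends \(D'\) to this copy. Take
  \(\gamma := \gamma_1 \gamma_0\).

  For \ref{it:absorb}, choose an embedding
  \(e : S \to R_A \sqcup R_B\). For each \(i\) and \(s\) we get an
  embedding \(S \to C\), sending \(a \in S \cap A\) to \((i, e(a))\) and
  \(b \in S \cap B\) to \((i, e(b), s)\). Let \(\gamma_{i, s}\) be any
  automorphism extending it.
\end{proof}

Let \(K \leq \Gamma\) consist of the automorphisms that agree on \(C\)
with some element of \(G\). That element is unique, since
\(\Sigma \subseteq C\). Note that \(K\) contains the pointwise
stabiliser of \(C\).

\subsection{The generic family}
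\label{sec:generic-family}

We treat two cases together. In the \emph{countable case},
\(\kappa = \omega\) and \(\Pi\) is the trivial subgroup of
\(\Sym(\omega)\). In the \emph{uncountable case}, \(\kappa > \omega\)
and \(\Pi = \Sym(\kappa)\).

Let \(\GG\) be the group of permutations of \(\kappa \times (A \sqcup B)\)
of the form
\begin{displaymath}
  \pi(n, v) = (\bar{\pi} n, \pi_n v),
\end{displaymath}
where \(\bar{\pi} \in \Pi\), each \emph{component} \(\pi_n\) lies in
\(\Gamma\), and fewer than \(\kappa\) components are non trivial. Let
\(\PP\) consist of the partial functions
\(\kappa \times A \times \kappa \to 2\) of size less than \(\kappa\),
ordered by extension. The group \(\GG\) acts on \(\PP\) through the first
two coordinates.

A \emph{support pair} \((J, S)\) consists of a set \(J \subseteq \kappa\)
of size less than \(\kappa\) and a small set of vertices
\(S \supseteq C\). For each support pair put
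\begin{displaymath}
  H(J, S) := \{ \pi \in \GG \mid \pi_n \in K \text{ for all } n,
  \text{ and } \pi \text{ fixes } J \times S \text{ pointwise} \}.
\end{displaymath}
These groups shrink as \(J\) and \(S\) grow. They therefore generate a
filter \(\filt\) that is closed under intersections of fewer than
\(\kappa\) subgroups.

\begin{lemma}
  The filter \(\filt\) is closed under conjugation.
\end{lemma}

\begin{proof}
  Let \(\rho \in \GG\) and let \((J, S)\) be a support pair. We may
  enlarge \(J\) so that \(\rho_n = 1\) for \(n \notin J\). Put
  \(S' := C \cup \bigcup_{n \in J} \rho_n S\), and suppose that
  \(\pi \in H(\bar{\rho} J, S')\). Then \(\rho^{-1} \pi \rho\) fixes
  \(J \times S\) pointwise, so its components at indices in \(J\) lie
  in \(K\). Its component at \(n \notin J\) is \(\pi_{\bar{\rho} n}\),
  which also lies in \(K\). Hence
  \(H(\bar{\rho} J, S') \subseteq \rho H(J, S) \rho^{-1}\).
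\end{proof}

Let \(N\) be a symmetric extension given by this system. In the
uncountable case \(N\) satisfies \(\dc_{<\kappa}\) by Theorem
\ref{thm:dc}. For \(n < \kappa\), \(a \in A\) and \(b \in B\) define
names
\begin{align*}
  \dot{r}_{n, a} &:= \{ \langle q, \check{\xi} \rangle \mid
                   q(n, a, \xi) = 1 \}, \\
  \dot{y}_{n, b} &:= \{ \dot{r}_{n, a} \mid
                   a \text{ is adjacent to } b \}^\bullet, \\
  \dot{Y}_n &:= \{ \dot{y}_{n, b} \mid b \in B \}^\bullet.
\end{align*}
Let \(\dot{x}_n\) be \(\check{n}\) in the countable case and
\(\dot{Y}_n\) in the uncountable case. In both cases
\begin{displaymath}
  \pi \dot{r}_{n, a} = \dot{r}_{\bar{\pi} n, \pi_n a}, \qquad
  \pi \dot{y}_{n, b} = \dot{y}_{\bar{\pi} n, \pi_n b}, \qquad
  \pi \dot{x}_n = \dot{x}_{\bar{\pi} n},
\end{displaymath}
and so all these names are hereditarily symmetric. We drop the dots
for their interpretations. The sets \(r_{n, a}\) are forced to be
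pairwise distinct. By Lemma \ref{lem:graph}(\ref{it:extensional}) the
same holds for the sets \(y_{n, b}\), and hence for the sets \(x_n\).

The name
\begin{displaymath}
  \dot{p} := \{ \langle \dot{y}_{n, b}, \dot{x}_n \rangle^\bullet \mid
  n < \kappa, \; b \in B \}^\bullet
\end{displaymath}
is fixed by all of \(\GG\). It denotes a family \(p \in N\) over
\(X := \{ x_n \mid n < \kappa \}\), whose fibre over \(x_n\) is
\(Y_n\). In the countable case \(X = \omega\).

Finally, put \(\Sigma_n := \{ y_{n, s} \mid s \in \Sigma \}\), and let
\(\tau_n\) be the set of bijections \(\Sigma \to \Sigma_n\) of the form
\(s \mapsto y_{n, g s}\) with \(g \in G\). Any two elements of
\(\tau_n\) differ by an element of \(G\). The function
\(x_n \mapsto (\Sigma_n, \tau_n)\) belongs to \(N\), because its
canonical name is fixed by \(H(\emptyset, C)\).

\begin{prop}
  \label{prop:necessary}
  If \(p\) has a \(\TT\)-structure in \(N\), then \(\TT\) has a
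  \(G\)-symmetric term.
\end{prop}

\begin{proof}
  We may assume that \(\TT\) has no constant term. Let \(\dot{w}\) be a
  name for the structure, fixed by \(H(J, S)\), and take
  \(n \notin J\). There are a condition \(q\) and an element
  \(u = u(b_1, \ldots, b_k)\) of \(F_\TT(B)\) such that \(q\) forces that
  \(\dot{w}\) is a \(\TT\)-structure and
  \begin{equation}
    \label{eq:value}
    \dot{w}(\dot{x}_n) =
    u(\dot{y}_{n, b_1}, \ldots, \dot{y}_{n, b_k}).
  \end{equation}
  Let \(D\) consist of \(b_1, \ldots, b_k\) and all \(a \in A\) for which
  some triple \((n, a, \xi)\) lies in \(\dom(q)\).

  Given \(g \in G\), choose \(\gamma\) as in Lemma
  \ref{lem:graph}(\ref{it:move}). Let \(\pi\) have \(\bar{\pi} = 1\),
  component \(\gamma\) at \(n\), and trivial components elsewhere. Then
  \(\pi \in H(J, S)\). If \(a\) and \(\gamma a\) both lie in
  \(D \cap A\), then \(a \in C\), and so \(\gamma a = a\) by Lemma
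  \ref{lem:graph}(\ref{it:action}). It follows that \(q\) and \(\pi q\)
  are compatible.

  By \eqref{eq:symmetry}, the condition \(\pi q\) forces
  \eqref{eq:value} with each \(b_j\) replaced by \(\gamma b_j\). A
  common extension of \(q\) and \(\pi q\) therefore forces the two right
  hand sides to be equal in \(F_\TT(Y_n)\). Since the \(y_{n, b}\) are
  forced to be distinct, this means that \(\gamma_\ast u = u\) in
  \(F_\TT(B)\).

  In particular \(\gamma\) preserves \(\supp(u) \subseteq D\). By the
  choice of \(\gamma\) we get \(\supp(u) \subseteq C\), and so
  \(g_\ast u = u\). As \(g\) was arbitrary, \(u\) is an element of
  \(F_\TT(C \cap B)\) fixed by \(G\). Its image under the equivariant map
  \(C \cap B \to \Sigma\) is a \(G\)-symmetric term.
\end{proof}

\subsection{Families definable from the generic family}
\label{sec:definable-families}

Suppose that a family \(Z\) is definable from \(p\). Then the relation
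\(z \in Z_x\) is defined in \(N\) by a formula \(\psi(x, z)\) whose
parameters have names fixed by all of \(\GG\). By \eqref{eq:symmetry},
for every \(\pi \in \GG\) we have
\begin{equation}
  \label{eq:invariance}
  q \Vdash \psi(\dot{x}, \dot{z})
  \quad\Longrightarrow\quad
  \pi q \Vdash \psi(\pi \dot{x}, \pi \dot{z}).
\end{equation}
This is the only property of \(Z\) that we use.

\begin{lemma}
  \label{lem:countable}
  In the countable case, let \(Z\) be a family over an ordinal
  \(\lambda\) that is definable from \(p\). Then \(N\) contains a
  sequence of natural numbers \((m_\beta)_{\beta < \lambda}\) and a
  sequence of maps
  \begin{displaymath}
    f_\beta : \Sigma_0 \times \cdots \times \Sigma_{m_\beta - 1}
    \longrightarrow Z_\beta \qquad (\beta < \lambda).
  \end{displaymath}
\end{lemma}

\begin{proof}
  We carry out the following construction in \(V\) for every
  \(\beta < \lambda\), using the axiom of choice there. Since
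  \(Z_\beta\) is non empty, we can choose a condition \(q\) and a
  hereditarily symmetric name \(\dot{z}\) with
  \(q \Vdash \psi(\check{\beta}, \dot{z})\). We do not require \(q\) to
  lie in the generic filter. Choose a support pair \((m, S)\), where
  \(m = m_\beta = \{0, \ldots, m - 1\}\), such that \(H(m, S)\) fixes
  \(\dot{z}\) and \(\dom(q) \subseteq m \times S \times \omega\).

  Take automorphisms \(\gamma_{i, s}\) for \(S\) as in Lemma
  \ref{lem:graph}(\ref{it:absorb}). For \(i < \omega\) and
  \(\mathbf{s} = (s_0, \ldots, s_{m - 1}) \in \Sigma^m\), let
  \(\pi_{i, \mathbf{s}} \in \GG\) have component \(\gamma_{i, s_n}\) at
  each \(n < m\) and trivial components elsewhere. Define
  \begin{displaymath}
    \dot{f}_{\beta, i} := \bigl\{ \bigl\langle
    \langle \dot{y}_{0, s_0}, \ldots, \dot{y}_{m - 1, s_{m - 1}}
    \rangle^\bullet, \; \pi_{i, \mathbf{s}} \dot{z}
    \bigr\rangle^\bullet \bigm| \mathbf{s} \in \Sigma^m
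    \bigr\}^\bullet.
  \end{displaymath}
  This names a function with domain
  \(\Sigma_0 \times \cdots \times \Sigma_{m - 1}\).

  We claim that \(H(\emptyset, C)\) fixes \(\dot{f}_{\beta, i}\). Let
  \(\rho \in H(\emptyset, C)\), and let \(g_n \in G\) agree with
  \(\rho_n\) on \(C\). Given \(\mathbf{s}\), put
  \(\mathbf{s}' := (g_0 s_0, \ldots, g_{m - 1} s_{m - 1})\) and consider
  \(\pi_{i, \mathbf{s}'}^{-1} \, \rho \, \pi_{i, \mathbf{s}}\). Its
  component at \(n < m\) is
  \(\gamma_{i, g_n s_n}^{-1} \, \rho_n \, \gamma_{i, s_n}\). This fixes
  \(S\) pointwise by Lemma \ref{lem:graph}(\ref{it:absorb}), and so
  lies in \(K\). Its component at \(n \geq m\) is \(\rho_n \in K\). It
  therefore belongs to \(H(m, S)\), which gives
  \begin{displaymath}
    \rho \, \pi_{i, \mathbf{s}} \dot{z} = \pi_{i, \mathbf{s}'} \dot{z}.
  \end{displaymath}
  We also have \(\rho \dot{y}_{n, s_n} = \dot{y}_{n, g_n s_n}\). So
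  \(\rho\) permutes the pairs in \(\dot{f}_{\beta, i}\), proving the
  claim.

  The group \(H(\emptyset, C)\) does not depend on \(\beta\) or \(i\).
  Hence the whole array \((f_{\beta, i})_{\beta < \lambda, i < \omega}\)
  belongs to \(N\).

  Now fix \(\beta\) again. By the last sentence of Lemma
  \ref{lem:graph}(\ref{it:absorb}), the condition
  \(q_i := \pi_{i, \mathbf{s}} q\) does not depend on \(\mathbf{s}\),
  and the conditions \(q_i\) have pairwise disjoint domains. Every
  finite condition is compatible with one of them, so some \(q_i\) lies
  in the generic filter. By \eqref{eq:invariance}, this \(q_i\) forces
  \(\psi(\check{\beta}, \pi_{i, \mathbf{s}} \dot{z})\) for all
  \(\mathbf{s}\). Thus \(f_{\beta, i}\) takes values in \(Z_\beta\) for
  some \(i\). Working in \(N\), we define \(f_\beta\) to be
  \(f_{\beta, i}\) for the least such \(i\).
\end{proof}

In the uncountable case the same argument would produce infinite
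products, to which finitary terms cannot be applied. We avoid them by
using the permutations of the base.

\begin{lemma}
  \label{lem:uncountable}
  In the uncountable case, let \(Z\) be a family over \(X\) that is
  definable from \(p\). Then \(N\) contains a function assigning to each
  \(x_n \in X\) a map \(\Sigma_n \to Z_{x_n}\).
\end{lemma}

\begin{proof}
  Choose a condition \(q\) in the generic filter and a hereditarily
  symmetric name \(\dot{z}\) with \(q \Vdash \psi(\dot{x}_0, \dot{z})\).
  Choose a support pair \((J, S)\) such that \(0 \in J\), the group
  \(H(J, S)\) fixes \(\dot{z}\), and
  \(\dom(q) \subseteq J \times S \times \kappa\). Take automorphisms
  \(\gamma_{i, s}\) for \(S\) as before. For \(n \notin J\), define
  \(\pi_{n, i, s} \in \GG\) by
  \begin{displaymath}
    (0, v) \mapsto (n, \gamma_{i, s} v), \qquad
    (n, v) \mapsto (0, v), \qquad
    (j, v) \mapsto (j, v) \quad (j \neq 0, n).
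  \end{displaymath}
  Consider the name
  \begin{displaymath}
    \dot{f} := \{ \langle \dot{x}_n, \check{\imath}, \dot{y}_{n, s},
    \pi_{n, i, s} \dot{z} \rangle^\bullet \mid
    n \in \kappa \setminus J, \; i < \kappa, \; s \in \Sigma \}^\bullet.
  \end{displaymath}

  We check that \(H(J, S)\) fixes \(\dot{f}\). Let \(\rho \in H(J, S)\)
  and \(n \notin J\). Put \(n' := \bar{\rho} n \notin J\), let
  \(g \in G\) agree with \(\rho_n\) on \(C\), and consider
  \(\chi := \pi_{n', i, g s}^{-1} \, \rho \, \pi_{n, i, s}\). By Lemma
  \ref{lem:graph}(\ref{it:absorb}), \(\chi\) fixes \(\{0\} \times S\)
  pointwise. All three factors fix \((J \setminus \{0\}) \times S\)
  pointwise. At any index other than \(0\), the first and last factors
  contribute trivial components, so the component of \(\chi\) is a
  component of \(\rho\) and lies in \(K\). Hence \(\chi \in H(J, S)\).
  It follows that \(\rho\) sends the tuple indexed by \((n, i, s)\) to
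  the tuple indexed by \((n', i, g s)\), as required.

  So \(N\) contains a function assigning to each \(x_n\) with
  \(n \notin J\) a sequence \((f_{n, i})_{i < \kappa}\) of maps with
  domain \(\Sigma_n\). Write \(q = q' \cup q''\), where \(q'\) is the
  part of \(q\) with first coordinate \(0\). Then
  \(\pi_{n, i, s} q = \pi_{n, i, s} q' \cup q''\). For fixed \(n\), the
  conditions \(\pi_{n, i, s} q'\) depend only on \(i\) and have pairwise
  disjoint domains. Since conditions have size less than \(\kappa\), one
  of them lies in the generic filter, and so does \(q''\). By
  \eqref{eq:invariance}, some \(f_{n, i}\) takes values in \(Z_{x_n}\).
  In \(N\) we select the one with least \(i\).

  Finally, the sequence \((x_n)_{n \in J}\) belongs to \(N\). By Theorem
  \ref{thm:dc} we can choose a point of \(Z_{x_n}\) for each
  \(n \in J\), and for these indices we use constant maps.
\end{proof}

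\begin{thm}
  \label{thm:model}
  In both cases, the following are equivalent for a theory \(\TT\).
  \begin{enumerate}
  \item \(\TT\) has a \(G\)-symmetric term.
  \item In \(N\), every family over \(X\) that is definable from \(p\)
    has a \(\TT\)-structure.
  \item In \(N\), the family \(p\) has a \(\TT\)-structure.
  \end{enumerate}
  In the countable case they imply that every family over an ordinal
  that is definable from \(p\) has a \(\TT\)-structure in \(N\).
\end{thm}

\begin{proof}
  The implication \((2 \Rightarrow 3)\) is trivial, and
  \((3 \Rightarrow 1)\) is Proposition \ref{prop:necessary}.

  Suppose that \(t \in F_\TT(\Sigma)\) is fixed by \(G\). Define
  \(t_m \in F_\TT(\Sigma^m)\) by recursion. Let \(t_0\) be the unique
  generator, and obtain \(t_{m + 1}\) from \(t_m\) by substituting
  \(t\bigl(((\mathbf{s}, s))_{s \in \Sigma}\bigr)\) for each generator
  \(\mathbf{s}\). By induction \(t_m\) is fixed by \(G^m\).

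  In the countable case, take the maps \(f_\beta\) of Lemma
  \ref{lem:countable}. Given \(\beta\), pick \(e_n \in \tau_n\) for each
  \(n < m_\beta\) and form
  \begin{displaymath}
    \bigl(f_\beta \circ (e_0 \times \cdots \times e_{m_\beta - 1})
    \bigr)_\ast \, t_{m_\beta} \in F_\TT(Z_\beta).
  \end{displaymath}
  This element does not depend on the \(e_n\). So these elements form a
  \(\TT\)-structure that belongs to \(N\). In the uncountable case we do
  the same with the term \(t\) and the maps of Lemma
  \ref{lem:uncountable}.
\end{proof}

\subsection{The classification of definable reductions}
\label{sec:classification}

\begin{thm}
  \label{thm:classification}
  Let \(\TT\) and \(\UU\) be theories, where \(\TT\) has no constant
  term. The following are equivalent.
  \begin{enumerate}
  \item \(\UU \preceq \TT\).
  \item In every symmetric extension, every family with a
    \(\TT\)-structure has a \(\UU\)-structure.
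  \item \(\UU\) is definably reducible to \(\TT\).
  \item The condition of Definition \ref{def:reducible} holds for
    families over \(\omega\).
  \end{enumerate}
\end{thm}

\begin{proof}
  Theorem \ref{thm:positive} gives \((1 \Rightarrow 2)\). For
  \((2 \Rightarrow 3)\) take \(Z = p\), and \((3 \Rightarrow 4)\) is
  trivial. Suppose that 1 fails, as witnessed by \(G\), and apply the
  countable case of Theorem \ref{thm:model}. Then \(p\) has no
  \(\UU\)-structure, whereas every family over \(\omega\) definable from
  \(p\) has a \(\TT\)-structure. So 4 fails.
\end{proof}

\begin{cor}
  \label{cor:conjecture}
  If \(\zf\) is consistent, then Conjecture \ref{conj:niemiro} holds.
  It also holds when the property is only required for \(X = \omega\).
  For unrestricted \(X\), it holds with \(\zf + \dc\) in place of
  \(\zf\).
\end{cor}

\begin{proof}
  Take \(G = G_{3, 2}\). By Examples \ref{ex:sets} and
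  \ref{ex:twocycles} and Theorem \ref{thm:model}, the family \(p\) has
  no section in \(N\), but every family \(Z\) over \(X\) definable from
  \(p\) has an \(\aff(\ZZ)\)-structure. By Example \ref{ex:affine} this
  says that \(c_p \neq 0\) and \(\alpha_Z = 0\). So every proposed
  operation fails at \(p\). The countable case gives the first two
  statements. For the last, use \(\kappa = \omega_1\) over a ground
  model of the continuum hypothesis.
\end{proof}

\begin{cor}
  There is a symmetric extension in which the free abelian group
  \(\ZZ[\omega]\) is not projective, although every ordinal definable
  surjective homomorphism from an abelian group onto \(\ZZ[\omega]\)
  splits.
\end{cor}

\begin{proof}
  Use the countable case with \(G = G_{3, 2}\). Since \(p\) has no
  section, \(\ZZ[\omega]\) is not projective by \cite[Theorem
  A]{niemiro}. Given a definable surjective homomorphism, the preimages
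  of the generators form a definable family over \(\omega\). It has an
  \(\aff(\ZZ)\)-structure, and evaluating the divisors gives a lift of
  each generator.
\end{proof}

\begin{example}
  Let \(R\) and \(R'\) be countable non zero commutative rings. By
  Example \ref{ex:affine} and Theorem \ref{thm:classification},
  \(\aff(R')\) is definably reducible to \(\aff(R)\) if and only if
  every prime number that is invertible in \(R\) is invertible in
  \(R'\). For the forward implication, consider the group generated by
  a single cycle of prime length.
\end{example}

\section{Torsors for varieties of groups}
\label{sec:torsors}

\subsection{Heaps}
\label{sec:heaps}

For a group \(L\), an \emph{\(L\)-torsor over \(X\)} is a family over
\(X\) with a right action of \(L\) that is free and transitive on each
fibre. It is \emph{trivial} if it has a section.

\begin{defn}
  A variety of groups \(\vty\) \emph{detects sections} if the following
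  holds in every symmetric extension of \(V\). For each family \(p\)
  there is a torsor over the same base for a group in \(\vty\), whose
  underlying family is definable from \(p\), and which is trivial only
  if \(p\) has a section.
\end{defn}

Let \(\heap(\vty)\) be the theory of \emph{\(\vty\)-heaps}. It has one
ternary operation, and its identities are those that follow from the
laws of \(\vty\) when the operation is read as \(x y^{-1} z\). Its free
algebra on a non empty set \(Y\) is the closure of \(Y\) under this
operation inside the free \(\vty\)-group on \(Y\). This closure is the
coset \(y L_Y\), where \(y \in Y\) is arbitrary and \(L_Y\) is the
subgroup generated by the elements \(y_1^{-1} y_2\) for
\(y_1, y_2 \in Y\).

\begin{lemma}[\(\zf\)]
  \label{lem:torsors}
  A torsor for a group in \(\vty\) is trivial if it has a
  \(\heap(\vty)\)-structure. Every family \(p\) has a canonical torsor
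  \(T_\vty(p)\), over the same base and for a group in \(\vty\), which
  is trivial if and only if \(p\) has a \(\heap(\vty)\)-structure.
\end{lemma}

\begin{proof}
  Each fibre of a torsor is a \(\vty\)-heap under the operation
  \((x, y, y l) \mapsto x l\). So we can evaluate a structure to get a
  section.

  Given \(p : Y \to X\), let \(L\) be the restricted direct product of
  the groups \(L_{Y_x}\). It belongs to \(\vty\). For each \(x\) write
  \(L = L_{Y_x} \times L^x\), where \(L^x\) is the restricted product of
  the other factors. Let the fibre of \(T_\vty(p)\) over \(x\) be
  \(F_{\heap(\vty)}(Y_x) \times L^x\), with \(L\) acting by right
  multiplication. A section projects to a structure on \(p\).
  Conversely, pairing a structure with the identity elements of the
  groups \(L^x\) gives a section.
\end{proof}

\begin{prop}
  \label{prop:criterion}
  A variety \(\vty\) detects sections if and only if every finite
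  permutation group \(G\) for which \(\heap(\vty)\) has a
  \(G\)-symmetric term has a fixed point. In that case \(T_\vty(p)\) is
  trivial exactly when \(p\) has a section.
\end{prop}

\begin{proof}
  If the condition holds, then \(\heap(\vty)\) has no constant term, and
  we apply Theorem \ref{thm:positive} and Lemma \ref{lem:torsors}. If
  it fails for \(G\), then in the model of Theorem \ref{thm:model} the
  family \(p\) has no section, while by Lemma \ref{lem:torsors} every
  torsor over \(X\) for a group in \(\vty\) that is definable from \(p\)
  is trivial.
\end{proof}

The rest of this section is group theory.

\subsection{Groups of affine maps}
\label{sec:affine-groups}

For \(\zeta \in \CC \setminus \{0, 1\}\), let \(D_\zeta\) be the group
of maps \(z \mapsto \zeta^k z + v\), where \(k \in \ZZ\) and
\(v \in \ZZ[\zeta, \zeta^{-1}]\). These groups are metabelian, and
\(D_{-1}\) is the infinite dihedral group. The next proof combines the
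fundamental formula for Fox derivatives with the orbit counting behind
the Brauer homomorphism.

\begin{lemma}
  \label{lem:affine-group}
  If \(\vty\) contains some \(D_\zeta\), then \(\vty\) detects sections.
\end{lemma}

\begin{proof}
  We verify the condition of Proposition \ref{prop:criterion}. Let
  \(t\) be a \(G\)-symmetric term, where \(G \leq \Sym(\Sigma)\). We read
  \(t\) as a group word, and write \(e_s\) for the exponent sum of the
  variable \(s\). Then \(\sum_s e_s = 1\).

  Let \(\Lambda\) be the free abelian group on symbols \(u_s\) for
  \(s \in \Sigma\). If \(\zeta\) has finite order \(r\), impose in
  addition the relations \(u_s^r = 1\). In either case an element of the
  group ring \(\ZZ[\Lambda]\) is determined by its values as the \(u_s\)
  range over the powers of \(\zeta\).

  Substituting the maps \(z \mapsto u_s z + v_s\) into \(t\) gives a map
  \begin{displaymath}
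    z \mapsto U z + \sum_{s \in \Sigma} d_s v_s,
    \qquad U = \prod_{s \in \Sigma} u_s^{e_s}, \quad
    d_s \in \ZZ[\Lambda].
  \end{displaymath}
  If \(v_s = u_s - 1\) for all \(s\), then all the substituted maps fix
  \(-1\), and so does the result. Hence
  \begin{equation}
    \label{eq:fox}
    U - 1 = \sum_{s \in \Sigma} d_s (u_s - 1).
  \end{equation}
  Since \(g_\ast t = t\) is a law of \(D_\zeta\) for each \(g \in G\), we
  also have \(g U = U\) and \(g d_s = d_{g s}\).

  Let \(g \in G\) have order a power of a prime \(\ell\). Define an
  additive map \(\theta : \ZZ[\Lambda] \to \FF_\ell[\Lambda]\) by deleting
  the elements of \(\Lambda\) that are not fixed by \(g\) and reducing
  the remaining coefficients modulo \(\ell\). Then
  \(\theta(g d) = \theta(d)\), and \(\theta(d u) = \theta(d) u\) whenever
  \(u \in \Lambda\) is fixed by \(g\). The summands of \eqref{eq:fox}
  indexed by a non trivial orbit of \(g\) all have the same image under
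  \(\theta\), and their number is divisible by \(\ell\). Therefore
  \begin{displaymath}
    U - 1 = \sum_{s : \, g s = s} \theta(d_s) (u_s - 1)
    \qquad\text{in } \FF_\ell[\Lambda].
  \end{displaymath}
  Now set \(u_s = 1\) for every \(s\) fixed by \(g\). The right hand
  side vanishes, so \(U\) becomes \(1\). Thus \(u_s^{e_s} = 1\) in
  \(\Lambda\) for every \(s\) moved by \(g\).

  Since \(\sum_s e_s = 1\) and \(\zeta \neq 1\), there is some \(s\) with
  \(u_s^{e_s} \neq 1\). This \(s\) is fixed by every element of prime
  power order, and such elements generate \(G\).
\end{proof}

For \(\zeta = -1\) this argument is a finite calculation, valid in
\(\zf\). Together with Theorem \ref{thm:positive} and Lemma
\ref{lem:torsors} it gives the following.

\begin{cor}[\(\zf\)]
  \label{cor:metabelian}
  Let \(\vty\) be the variety of metabelian groups, or the variety
  generated by the infinite dihedral group. Then a family \(p\) has a
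  section if and only if \(T_\vty(p)\) is trivial.
\end{cor}

\subsection{Nilpotent groups}
\label{sec:nilpotent}

We begin with the usual averaging argument.

\begin{lemma}
  \label{lem:average}
  Let a finite group \(G\) act on a group \(F\), preserving a subgroup
  \(L\) and a coset \(x L\). Suppose there is a series of
  \(G\)-invariant subgroups
  \(L = L_0 \trianglerighteq \cdots \trianglerighteq L_k = 1\) whose
  factors are abelian and uniquely \(|G|\)-divisible. Then \(G\) fixes
  an element of \(x L\).
\end{lemma}

\begin{proof}
  Suppose that \(x_i L_i\) is an invariant coset. The cosets of
  \(L_{i + 1}\) contained in it form an affine space over
  \(\ZZ[1 / |G|]\), on which \(G\) acts by affine maps. The barycentre of
  any orbit is an invariant coset \(x_{i + 1} L_{i + 1}\). After \(k\)
  steps we reach a fixed element.
\end{proof}

We use two standard facts \cite[Chapter 2]{lennoxrobinson}. First, a
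torsion free nilpotent group \(F\) embeds in its Mal'cev completion
\(\hat{F}\). This is a nilpotent group in which \(k\)th roots exist
uniquely for all \(k \geq 1\), and automorphisms of \(F\) extend
uniquely to it. Second, for a subgroup \(L\) of a nilpotent group and a
set of primes \(P\), the elements \(x\) such that \(x^k \in L\) for some
product \(k\) of primes in \(P\) form a subgroup, the
\emph{\(P\)-isolator} of \(L\). For \(L \leq \hat{F}\) we write
\(L[1/k]\) for the isolator at the primes dividing \(k\).

\begin{lemma}
  \label{lem:nilpotent}
  Let \(\mathfrak{N}_c\) be the variety of nilpotent groups of class at
  most \(c\). For all distinct primes \(\ell\) and \(\ell'\), the theory
  \(\heap(\mathfrak{N}_c)\) has a \(G_{\ell, \ell'}\)-symmetric term.
\end{lemma}

\begin{proof}
  Write \(G = G_{\ell, \ell'} \leq \Sym(\Sigma)\), with generating
  cycles \(g\) and \(g'\) of lengths \(\ell\) and \(\ell'\). The free
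  \(\mathfrak{N}_c\)-group \(F\) on \(\Sigma\) is torsion free, so \(G\)
  acts on \(\hat{F}\). Let \(O \subseteq \Sigma\) be the orbit of size
  \(\ell\), choose \(s \in O\), and put \(L := L_\Sigma\). We need a
  fixed point in \(s L\).

  The coset \(s L_O[1/\ell]\) is preserved by \(g\). It is fixed
  pointwise by \(g'\), because roots are unique. The group
  \(L_O[1/\ell]\) is nilpotent and has unique \(\ell\)th roots. In such a
  group the root of a central element is central, so the centre and the
  quotient by the centre again have unique \(\ell\)th roots. We can
  therefore apply Lemma \ref{lem:average} to \(\langle g \rangle\) and
  the upper central series. This gives an element
  \(w \in s L[1/\ell]\) fixed by \(G\). The same argument for the other
  orbit gives an element \(w' \in s L[1/\ell']\) fixed by \(G\); here we
  use that this coset is the same for all \(s \in \Sigma\).

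  The element \(d := w^{-1} w'\) is fixed by \(G\) and lies in
  \(L[1/\ell\ell']\). Choose \(j\) with \(d^{(\ell \ell')^j} \in L\), and
  integers \(a\) and \(b\) with \(a \ell^j + b (\ell')^j = 1\). Put
  \begin{displaymath}
    v := w \, d^{\, b (\ell')^j} = w' \, d^{-a \ell^j}.
  \end{displaymath}
  Then \(v\) is fixed by \(G\). The first expression shows that
  \(s^{-1} v \in L[1/\ell]\), and the second shows that
  \(s^{-1} v \in L[1/\ell']\). The intersection of these subgroups is
  \(L\), so \(v \in s L\).
\end{proof}

\begin{cor}
  \label{cor:nilpotent}
  In the models of Section \ref{sec:models} for \(G = G_{3, 2}\), the
  family \(p\) has no section, but every torsor over \(X\) for a
  nilpotent group whose underlying family is definable from \(p\) is
  trivial. In the countable case the same holds over every ordinal.
\end{cor}

\begin{proof}
  Combine Theorem \ref{thm:model} with Lemmas \ref{lem:torsors} and
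  \ref{lem:nilpotent}.
\end{proof}

\subsection{The boundary for soluble varieties}
\label{sec:soluble}

We write \(\gamma_k E\) for the lower central series of a group \(E\).
The next lemma is a dichotomy of the kind established by Groves
\cite{groves}. We include a proof of the form that we need.

\begin{lemma}
  \label{lem:dichotomy}
  Let \(\vty\) be a variety of soluble groups that contains no
  \(D_\zeta\). Then there are \(c, m \geq 1\) such that
  \(\gamma_{c + 1} E\) has exponent dividing \(m\) for all
  \(E \in \vty\).
\end{lemma}

\begin{proof}
  If \(\ZZ \notin \vty\), then \(\vty\) has finite exponent and we are
  done. So assume \(\ZZ \in \vty\). Let
  \(W := \ZZ[t, t^{-1}] \rtimes \langle t \rangle\), and let \(I\) be the
  least normal subgroup with \(W / I \in \vty\). By our assumption \(I\)
  lies in \(\ZZ[t, t^{-1}]\), and so it is an ideal. If all its elements
  vanished at some \(\zeta \in \CC \setminus \{0, 1\}\), then \(D_\zeta\)
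  would be a quotient of \(W / I\). Hence the ideal generated by \(I\) in
  the principal ideal domain \(\QQ[t, t^{-1}]\) contains \((t - 1)^e\)
  for some \(e \geq 1\).

  Suppose that \(M\) is an abelian normal subgroup of \(E \in \vty\).
  Any \(x \in M\) and \(g \in E\) determine a homomorphism \(W \to E\),
  sending the polynomial \(1\) to \(x\) and the generator of
  \(\langle t \rangle\) to \(g\). This homomorphism kills \(I\). So,
  letting \(g\) act by conjugation, we have
  \begin{equation}
    \label{eq:unipotent}
    (g - 1)^e = 0 \qquad\text{on } M \otimes \QQ.
  \end{equation}

  We claim that if \(E \in \vty\) has no non trivial normal torsion
  subgroup, then \(E\) is nilpotent. We use induction on the derived
  length. The largest normal torsion subgroup of \(E'\) is
  characteristic, and so trivial. Hence \(E'\) is nilpotent, and
  therefore torsion free.

  The group \(E\) acts on \(Q := (E' / E'') \otimes \QQ\) by commuting
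  operators that satisfy \eqref{eq:unipotent}. Their logarithms form an
  additive group of commuting operators whose \(e\)th powers vanish. By
  polarisation any product of \(e\) logarithms vanishes, and so does any
  product \((g_1 - 1) \cdots (g_e - 1)\). Thus \(E\) acts nilpotently on
  \(Q\), meaning that \(Q\) has a finite invariant filtration with
  trivial action on the factors. This property passes to the tensor
  powers of \(Q\), and to their quotients
  \((\gamma_k E' / \gamma_{k + 1} E') \otimes \QQ\).

  Let \(E_k\) be the isolator of \(\gamma_k E'\) in \(E'\) at the set of
  all primes. The group \(E' / E_{k + 1}\) is torsion free and
  nilpotent, so roots of its central elements are central. Hence
  \(E_k / E_{k + 1}\) is torsion free abelian. Its rationalisation is a
  quotient of \((\gamma_k E' / \gamma_{k + 1} E') \otimes \QQ\), so
  \(E\) acts nilpotently on it. Since \(E_1 = E'\) and \(E_k = 1\) for
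  large \(k\), the group \(E\) is nilpotent, as claimed.

  Let \(F\) be the free \(\vty\)-group of countably infinite rank.
  Applying the claim to the quotient of \(F\) by its largest normal
  torsion subgroup, we see that some \(\gamma_{c + 1} F\) is a torsion
  group. Each term of the derived series of \(\gamma_{c + 1} F\) is
  generated by the values of a single commutator word. That word has
  finite order as an element of \(F\), and the orders of its values
  divide this order. So each of the finitely many factors of the
  derived series has finite exponent, and \(\gamma_{c + 1} F\) has some
  finite exponent \(m\). Finally, for \(E \in \vty\) every element of
  \(\gamma_{c + 1} E\) is the image of an element of
  \(\gamma_{c + 1} F\) under a homomorphism.
\end{proof}

\begin{thm}
  \label{thm:soluble}
  The following are equivalent for a variety \(\vty\) of soluble groups.
  \begin{enumerate}
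  \item \(\vty\) detects sections.
  \item \(\vty\) contains \(D_\zeta\) for some
    \(\zeta \in \CC \setminus \{0, 1\}\).
  \item \(\vty\) satisfies no law \([x_0, \ldots, x_c]^m = 1\) with
    \(c, m \geq 1\).
  \end{enumerate}
\end{thm}

\begin{proof}
  Lemma \ref{lem:affine-group} gives \((2 \Rightarrow 1)\), and Lemma
  \ref{lem:dichotomy} gives \((3 \Rightarrow 2)\). For
  \((2 \Rightarrow 3)\), note that the commutator of a non trivial
  translation with \(z \mapsto \zeta z\) is again a non trivial
  translation, and so has infinite order.

  It remains to show that 1 fails if 2 fails. Take \(c\) and \(m\) as in
  Lemma \ref{lem:dichotomy}, and choose distinct primes \(\ell\) and
  \(\ell'\) not dividing \(m\). Let
  \(G = G_{\ell, \ell'} \leq \Sym(\Sigma)\), and let \(F\) be the free
  \(\vty\)-group on \(\Sigma\). Evaluate the term of Lemma
  \ref{lem:nilpotent} in \(F\). This gives an element \(v\) of the free
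  \(\vty\)-heap that is fixed by \(G\) modulo \(\gamma_{c + 1} F\). So
  \(G\) preserves the coset \(v L\), where
  \(L := L_\Sigma \cap \gamma_{c + 1} F\).

  The group \(L\) is soluble and its exponent is coprime to \(|G|\).
  Lemma \ref{lem:average}, applied to its derived series, gives a
  \(G\)-symmetric term of \(\heap(\vty)\). Since \(G\) has no fixed
  point, \(\vty\) does not detect sections by Proposition
  \ref{prop:criterion}.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Abelian cohomology detects the failure of choice over a set, but the
class that does the detecting cannot in general be defined from the
surjection that fails to split. This is so even for countable
families, and even when nilpotent coefficients and ordinal parameters
are allowed. Metabelian coefficients, on the other hand, always
provide a canonical class. Both facts come from one criterion: over a
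fixed base, a definable construction can turn one kind of algebraic
choice into another only when no finite permutation group stands in
the way.

Proposition \ref{prop:criterion} applies to every variety of groups,
but we have only turned it into a condition on laws in the soluble
case. We leave open whether there is a similar description in general.
For example, we have not determined whether a variety of finite
exponent can detect sections.

\end{document}
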